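\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ga}{\mb{G}_a}
\newcommand{\Gm}{\mb{G}_m}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\title{Wild automorphisms of affine varieties and simple $\mb{Z}$-graded rings}
\author{Claude}
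\date{Autonomous unpublished manuscript}
\subjclass[2020]{14R10, 14R20, 16D30, 16S38, 16W50, 12H10}
\keywords{Wild automorphism, simple ring, graded ring, flexible variety, difference equation}

\begin{document}

\begin{abstract}
An automorphism of a variety is wild if it preserves no nonempty proper closed subset. Wild automorphisms of affine varieties are the main input in Bell and Rogalski's classification of simple $\mb{Z}$-graded rings, and those authors asked whether they are all translations of commutative groups. We show that in characteristic $0$ this is very far from true. For every smooth flexible affine variety $Y$, the variety $\mb{A}^1 \times \SL_m \times Y$ has a wild automorphism when $m \geq \dim Y + 3$, and there is a converse. Affine $n$-space has a wild automorphism exactly when $n \neq 2$. We also classify the wild automorphisms of complex affine surfaces. Finally, we describe the other input of the classification, the lonely subsets of a wild translation, in every codimension and up to replacing the translation by a power.
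\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $0$. A basic way to produce a $\mb{Z}$-graded algebra is to form the skew Laurent ring $R[t,t^{-1};\sigma]$, where $R$ is the coordinate ring of an affine variety $X$ of positive dimension. This ring is simple precisely when $\sigma$ is \emph{wild}, meaning that $\emptyset$ and $X$ are the only closed sets $V$ with $\sigma(V) = V$ \cite[Theorem 1.8.5]{MR}. Equivalently, every orbit of $\sigma$ is Zariski dense. Bell and Rogalski proved that, under mild hypotheses, all simple birationally commutative $\mb{Z}$-graded domains are close to these examples \cite[Theorem 1.3]{BR}. Up to a twist and a graded Morita equivalence, each is a ring $B(Z,H,J)$ built from a wild automorphism $\sigma$ and a closed set $Z$ which is \emph{$\sigma$-lonely}, that is, disjoint from $\sigma^n(Z)$ for all $n \neq 0$.

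Their theorem leaves the wild automorphisms and the lonely sets to be found. When the Gelfand--Kirillov (GK) dimension is minimal, $\sigma$ is a translation of $\Gm^d$ or of $\Ga \times \Gm^{d-1}$ \cite[Theorem 1.2]{BR}. Bell and Rogalski asked whether every wild automorphism of an affine variety is a translation of a commutative group \cite[Remark 5.4]{BR}. They also asked for a description of the lonely subsets for these translations \cite[Question 6.3]{BR}. This paper addresses both questions.

The first question is modelled on the conjecture of Reichstein, Rogalski and Zhang that only abelian varieties can have wild automorphisms in the projective category \cite{RRZ}; see \cite{OZ} for threefolds. As on abelian varieties, one has to allow unipotent maps such as the skew shift $(x,y) \mapsto (qx, xy)$ of $\Gm^2$. The real issue is therefore which varieties occur. Lane showed in 1975 that the affine plane does not \cite{La}. We know of no earlier wild automorphism of $\mb{A}^n$ for any $n \geq 3$, and our first result shows that the plane is the only exception.

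\begin{theorem} (Theorem~\ref{thm:An})
\label{thm:An-intro}
For $n \geq 1$, the affine space $\mb{A}^n$ has a wild automorphism if and only if $n \neq 2$. For example,
\[
(x,u,v) \longmapsto (x+1,\ v,\ 2xv - u + 1)
\]
is a wild automorphism of $\mb{A}^3$. Thus $k[x_1, \dots, x_n]$ has a simple skew Laurent extension for all $n \neq 2$.
\end{theorem}

Affine space is still a commutative group, but our main theorem shows that no group structure is needed. To state it, we recall a notion from \cite{AFKKZ}. An affine variety $Y$ is \emph{generically flexible} if the values of the locally nilpotent derivations of $\mc{O}(Y)$ span the tangent space at some smooth point. We call $Y$ \emph{flexible} if it is smooth and they span the tangent space at every point. This is a large class. It contains the affine homogeneous spaces of semisimple groups and all smooth hypersurfaces $uv = f(z_1, \dots, z_n)$ with $f$ nonconstant \cite{AKZ}. We say that $Y$ has a property \emph{stably} if $Y \times G$ has it for some connected linear algebraic group $G$ without nontrivial characters.

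\begin{theorem} (Theorem~\ref{thm:main} and Corollary~\ref{cor:stable})
\label{thm:main-intro}
Let $Y$ be an affine variety.
\begin{enumerate}
\item If $Y$ is flexible and $m \geq \dim Y + 3$, then $\mb{A}^1 \times \SL_m \times Y$ has a wild automorphism.
\item If $Y$ is generically flexible, then $Y$ stably has a wild automorphism if and only if $Y$ is stably flexible.
\end{enumerate}
\end{theorem}

So for generically flexible varieties, the obvious obstruction to a wild automorphism is stably the only one. The graded module category of $R[t,t^{-1};\sigma]$ is the category of $R$-modules, and so it determines $X$. Any list of simple $\mb{Z}$-graded rings up to graded equivalence must therefore account for every flexible variety. Even in finite GK-dimension, the function field of $X$ need not be stably rational (Example~\ref{ex:homog}).

In low dimension the expectation of Bell and Rogalski about the variety is correct.

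\begin{theorem} (Theorem~\ref{thm:surface})
\label{thm:surface-intro}
A complex affine surface with a wild automorphism is isomorphic to $\Gm \times \Ga$ or to $\Gm^2$, and its wild automorphisms can be listed.
\end{theorem}

This is sharp, since there is a wild threefold which is not isomorphic to any algebraic group (Example~\ref{ex:homog}). For the second question we have the following answer. The case of hypersurfaces was settled in \cite[Theorem 6.1]{BR}.

\begin{theorem} (Theorem~\ref{thm:lonely})
\label{thm:lonely-intro}
Let $\sigma$ be a wild translation of $G = \Gm^d$ or $G = \Ga \times \Gm^{d-1}$. A closed set $Z \subseteq G$ is lonely for some power of $\sigma$ if and only if the following holds. For every two irreducible components $Z', Z''$ of $Z$, possibly equal, there is a quotient $\pi: G \to G/H$ by a connected closed subgroup such that
\[
\dim \pi(Z') + \dim \pi(Z'') < \dim G/H.
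\]
\end{theorem}

The proofs start from a linear difference equation with polynomial coefficients and Galois group $\SL_m$. It is classical that Galois theory produces difference rings without invariant ideals over $k(x)$ \cite{PS}. We need an equation without finite singularities, so that the ring is finitely generated over $k$. We identify its group by the familiar method of finding a maximal torus at infinity and then proving irreducibility; compare \cite{MS}.

For Theorem~\ref{thm:main-intro} we let a solution of this equation drive a product of flows on $Y$. These flows usually generate an infinite-dimensional group, so linear Galois theory no longer suffices. An invariant subvariety which meets the zero solution can be ruled out by a variational argument in the spirit of Ziglin and Morales--Ramis; see \cite{CR} for such arguments in discrete time. The difficulty is that an invariant subvariety might run off to infinity in $Y$ as the solution tends to zero. The main new point is that this is topologically impossible. Such a subvariety would be an affine variety fibred over a punctured affine space, and it would have cohomology in a degree exceeding its dimension.

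Some problems remain. Our results say nothing about the projective conjecture, and we do not know whether the factor $\SL_m$ in Theorem~\ref{thm:main-intro} can be replaced by an affine space. Every wild automorphism in this paper also has a translation as a quotient. We return to these points at the end.

\section{Some wild automorphisms}
\label{sec:some}

\emph{Throughout, $k$ is algebraically closed of characteristic $0$, and varieties are irreducible.} A subset $V$ is \emph{invariant} under $\sigma$ if $\sigma(V) = V$. We write $\phi$ for the automorphism $x \mapsto x+1$ of $k(x)$ and of $K = k((x^{-1}))$. It preserves the degree and the leading coefficient of every element of $K$. We apply $\phi$ to matrices, subspaces and subvarieties through their coefficients.

In this section we construct a wild automorphism of $\mb{A}^1 \times \SL_m$. We first collect some elementary facts.

\begin{lemma}
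\label{lem:basic}
Let $\sigma$ be a wild automorphism of a variety $X$, and let $N \geq 1$.
\begin{enumerate}
\item $\sigma^N$ is wild, and the only invariant constructible subsets of $X$ are $\emptyset$ and $X$.
\item $X$ is smooth, and every $\sigma$-invariant rational map from $X$ to a variety is constant.
\item If $\pi: X \to X'$ is a surjective morphism with $\pi\sigma = \sigma'\pi$ for an automorphism $\sigma'$, then $\sigma'$ is wild.
\item If $L/k(x)$ is a finite extension and $\phi^N$ extends to an automorphism of $L$, then $L = k(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $V$ is a proper closed set invariant under $\sigma^N$, then $\bigcup_{i=0}^{N-1} \sigma^i(V)$ is proper and invariant under $\sigma$. A constructible set and its complement cannot both be dense, which gives the second claim.

(2), (3) The singular locus, the fibres of an invariant map, and the preimages of invariant sets are all invariant.

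(4) The branch points of $L/k(x)$ in $\mb{A}^1$ form a finite set stable under $x \mapsto x+N$, so there are none. The Riemann--Hurwitz formula then gives $L = k(x)$.
\end{proof}

\begin{definition}
\label{def:M}
Fix integers $m \geq 2$ and $r \geq 1$. Put $s_1 = r\binom{m}{2}$, and $s_i = -r(i-1)$ for $2 \leq i \leq m$. Let $c_1, \dots, c_{m-1}$ be the first $m-1$ primes, and let $c_m = (c_1 \cdots c_{m-1})^{-1}$. Define
\[
e_0 = 1, \qquad e_l = c_1 \cdots c_l \, x^{s_1 + \dots + s_l} \in k[x] \quad (1 \leq l \leq m).
\]
Let $M = M(x)$ be the companion matrix which acts on column vectors by
\[
(w_0, \dots, w_{m-1}) \longmapsto \Big(w_1, \dots, w_{m-1}, \ \sum_{l=1}^m (-1)^{l-1} e_l w_{m-l} \Big).
\]
\end{definition}

Since $\det M = e_m = 1$, we have $M \in \SL_m(k[x])$. We will use only the following features of these choices.
\begin{enumerate}
\item[(a)] $s_1 > \dots > s_m$, and no nonempty proper subfamily of the $s_i$ has sum $0$.
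\item[(b)] $\deg e_1 \geq r$, and $\deg e_l < \deg e_1$ for all $l \neq 1$.
\item[(c)] A character of the diagonal torus of $\GL_m$ which takes the value $1$ at $(c_1, \dots, c_m)$ is a power of the determinant.
\end{enumerate}

The next result diagonalizes the difference equation at infinity.

\begin{lemma}
\label{lem:diag}
There are matrices $P \in \GL_m(K)$ and $D = \operatorname{diag}(\rho_1, \dots, \rho_m)$, where $\rho_i \in K$ has leading term $c_i x^{s_i}$, such that $MP = \phi(P) D$.
\end{lemma}
\begin{proof}
For $\rho \in K$ write $\rho^{[j]} = \rho\, \phi(\rho) \cdots \phi^{j-1}(\rho)$, with $\rho^{[0]} = 1$. Fix $i$. We look for a solution of
\begin{equation}
\label{eq:riccati}
\sum_{l=0}^m (-1)^l e_l \, \rho^{[m-l]} = 0
\end{equation}
of the form $\rho = c_i x^{s_i} u$, with $u \in 1 + x^{-1}k[[x^{-1}]]$. The degree of the $l$th term exceeds that of the $(l-1)$st by $s_l - s_i$. So by (a), the terms $l = i-1$ and $l = i$ have equal degree, and all other terms have smaller degree. After division by the $i$th term, \eqref{eq:riccati} can be written as
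\[
\phi^{m-i}(u) = 1 + x^{-1} \Theta(u),
\]
where $\Theta(u)$ is a Laurent polynomial in the $\phi^j(u)$ with coefficients in $k[[x^{-1}]]$. The map $u \mapsto \phi^{i-m}(1 + x^{-1}\Theta(u))$ is an $x^{-1}$-adic contraction of $1 + x^{-1}k[[x^{-1}]]$. Its fixed point gives a solution $\rho_i$.

Let the $i$th column of $P$ be $(\rho_i^{[0]}, \dots, \rho_i^{[m-1]})$. Then \eqref{eq:riccati} says that $MP = \phi(P)D$. The entry $\rho_i^{[j]}$ has degree $js_i$, and the $s_i$ are distinct. Hence exactly one term in the expansion of $\det P$ has maximal degree, and $\det P \neq 0$.
\end{proof}

\begin{theorem}
\label{thm:SL}
The automorphism $\tau(x, \Phi) = (x+1, M(x)\Phi)$ of $\mb{A}^1 \times \SL_m$ is wild.
\end{theorem}
\begin{proof}
A nonempty invariant closed set has infinite image in $\mb{A}^1$. So its generic fibre $V \subseteq \SL_{m, k(x)}$ is nonempty, and it satisfies $\phi(V) = MV$. Let $\mf{h} \subseteq \mf{sl}_m(k(x))$ be the Lie algebra of the stabilizer of $V$ under left multiplication. Then $\phi(\mf{h}) = M \mf{h} M^{-1}$. It is enough to prove that $\mf{h} = \mf{sl}_m(k(x))$.

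We show first that $P^{-1} \mf{h}_K P$ contains the diagonal matrices of trace $0$. The closed set $W = P^{-1} V_K$ of $\GL_{m,K}$ satisfies $\phi(W) = DW$. Choose a basis $\{f_\alpha\}$ of $k[\GL_m]$ such that $f_\alpha(\delta \Phi) = \chi_\alpha(\delta) f_\alpha(\Phi)$ for diagonal $\delta$, where the $\chi_\alpha$ are characters. The ideal $J \subseteq K[\GL_m]$ of $W$ is stable under the operator
\[
\sum a_\alpha f_\alpha \longmapsto \sum \phi(a_\alpha) \chi_\alpha(D) f_\alpha .
\]
The space $J$ is spanned by its nonzero elements of minimal support, and such an element $f = \sum a_\alpha f_\alpha$ is determined up to a scalar by its support. The operator preserves supports, so it sends $f$ to a multiple of $f$. Thus $\chi_\alpha(D) \phi(a_\alpha)/a_\alpha$ is the same for all $\alpha$ in the support of $f$. Taking leading coefficients, so is $\chi_\alpha(c_1, \dots, c_m)$. By (c), these characters all agree on the diagonal torus $T$ of $\SL_m$. It follows that $J$ is $T$-stable, which proves the claim.

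Suppose now that $\mf{h}$ is a proper subalgebra. By the claim, $P^{-1}\mf{h}_K P$ is spanned by the diagonal matrices of trace $0$ and some of the matrix units $E_{ij}$. Since $E_{ij}E_{jl} = [E_{ij}, E_{jl}]$ for $i \neq l$, the space $\mc{B} = \mf{h} + k(x) \cdot 1$ is a proper associative subalgebra of $M_m(k(x))$. It has the automorphism $\beta \mapsto M^{-1}\phi(\beta)M$, which extends $\phi$. Put $M_N = \phi^{N-1}(M) \cdots \phi(M) M$. We claim that there are $N \geq 1$ and a subspace $0 \neq E \subsetneq k(x)^m$ with $\phi^N(E) = M_N E$.

If $\mc{B}$ has nonzero radical, take $E = \operatorname{rad}(\mc{B}) \, k(x)^m$. Otherwise $P^{-1}\mc{B}_K P$ is semisimple, so it is a block diagonal algebra with at least two blocks. The centre of $\mc{B}$ is then a product of fields, of total dimension at least $2$ over $k(x)$. A power of our automorphism preserves each of these fields, so each equals $k(x)$ by Lemma~\ref{lem:basic}(4). Thus $\mc{B}$ has a nontrivial idempotent fixed by that power, and we take $E$ to be its image.

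Let $j = \dim E$, and let $v \in \bigwedge^j k[x]^m$ be a generator of $\bigwedge^j E$ with coprime coordinates. As $M_N$ is invertible over $k[x]$, we get $(\bigwedge^j M_N) v = c\, \phi^N(v)$ for some $c \in k^\times$. Write $v = (\bigwedge^j P) u$, and choose a nonzero coordinate $u_I$ of $u$, where $I \subseteq \{1, \dots, m\}$ has $j$ elements. Lemma~\ref{lem:diag} gives
\[
u_I \prod_{i \in I} \rho_i^{[N]} = c\, \phi^N(u_I).
\]
Comparing degrees yields $\sum_{i \in I} s_i = 0$, contrary to (a).
\end{proof}

\begin{example}
\label{ex:homog}
Let $F \subseteq \SL_m$ be a reductive subgroup. By Lemma~\ref{lem:basic}(3), $\tau$ induces a wild automorphism of the affine variety $X = \mb{A}^1 \times \SL_m/F$. The simple ring $\mc{O}(X)[t,t^{-1};\tau]$ has finite GK-dimension. Indeed, let $E \ni 1$ be a finite-dimensional $\SL_m$-stable space generating $\mc{O}(\SL_m/F)$. There is a constant $C$ such that all words of length $n$ in $x$, $E$ and $t^{\pm 1}$ lie in $\sum_{|i| \leq n} E^n k[x]_{\leq Cn^2} \, t^i$.

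Take $k = \mb{C}$. If $F$ is a maximal torus of $\SL_2$, then $X$ is a threefold of Euler characteristic $2$, so it is not isomorphic to an algebraic group. If $F$ is finite, then $X$ has fundamental group $F$ and is stably birational to $\mb{C}^m/F$. For suitable $F$ this is not stably rational, by Saltman's theorem \cite{Sa}. So the rationality statement in \cite[Theorem 1.2]{BR} does not extend from minimal to finite GK-dimension.
\end{example}

\section{Properties of the linear equation, and affine spaces}
\label{sec:linear}

In this section we derive two facts about the equation of Definition~\ref{def:M} which are needed for the main theorem. The first of them already gives Theorem~\ref{thm:An-intro}.

We also write $\tau$ for the automorphism $(x,w) \mapsto (x+1, M(x)w)$ of $\mb{A}^1 \times \mb{A}^m$. Let $S^d$ be the space of forms of degree $d$ in $w_0, \dots, w_{m-1}$. It is an irreducible representation of $\SL_m$, and $\tau^*$ acts on $S^d[x] = k[x] \otimes S^d$ by
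\[
(\tau^* f)(x) = M(x)^{-1} \cdot f(x+1).
\]

\begin{lemma}
\label{lem:sub}
Let $F$ be a vector space over $k$. Every $k[x]$-submodule $N$ of $S^d[x] \otimes F$ with $(\tau^* \otimes 1)(N) = N$ has the form $S^d[x] \otimes F'$ for a subspace $F' \subseteq F$.
\end{lemma}
\begin{proof}
Intersecting with finite-dimensional subspaces of $F$, we may assume that $\dim F < \infty$. The torsion submodule of $(S^d[x] \otimes F)/N$ has finite support stable under $x \mapsto x+1$, so it is zero. Thus $N$ defines a morphism $x \mapsto N_x$ from $\mb{A}^1$ to a Grassmannian of $S^d \otimes F$, and $N_{x+1} = M(x) \cdot N_x$. The morphism $(x, \Phi) \mapsto \Phi^{-1} \cdot N_x$ on $\mb{A}^1 \times \SL_m$ is then $\tau$-invariant. It is constant by Theorem~\ref{thm:SL}. So $N_x$ is an $\SL_m$-submodule of $S^d \otimes F$ which does not depend on $x$, and the result follows.
\end{proof}

\begin{lemma}
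\label{lem:cobound}
Let $p \in k[x]$ have degree less than $r$. Suppose that there is a $k[x]$-linear map $\alpha: S^d[x] \to S^{d+1}[x]$ such that
\[
\alpha(\tau^* f) = \tau^*(\alpha(f)) + p\, w_0\, \tau^* f \quad \text{for all } f \in S^d[x].
\]
Then $p = 0$.
\end{lemma}
\begin{proof}
Regard $\alpha$ as an element of $\Hom(S^d, S^{d+1})[x]$. The hypothesis says that $\alpha(x) - M(x)^{-1} \cdot \alpha(x+1)$ is multiplication by $p w_0$. Multiplication embeds $S^1$ in $\Hom(S^d, S^{d+1})$ as a direct summand for $\SL_m$. Projecting $\alpha$ to this summand gives $\psi = \sum_{j=0}^{m-1} \psi_j w_j \in S^1[x]$ with $\psi - \tau^*\psi = p w_0$.

Put $\theta = \psi_{m-1}$. Comparing the coefficients of the $w_j$ gives
\[
\psi_{m-l} = \phi(\psi_{m-l-1}) + (-1)^{l-1} e_l\, \phi(\theta) \quad (1 \leq l < m), \qquad \psi_0 = p + (-1)^{m-1} e_m\, \phi(\theta).
\]
Eliminating the other $\psi_j$, we obtain
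\[
\theta = \phi^{m-1}(p) + \sum_{l=1}^m (-1)^{l-1} \phi^{l-1}(e_l)\, \phi^l(\theta).
\]
If $\theta \neq 0$, then by (b) the term $l = 1$ has larger degree than every other term of this equation. So $\theta = 0$, and hence $p = 0$.
\end{proof}

\begin{theorem}
\label{thm:An}
For $n \geq 1$, the space $\mb{A}^n$ has a wild automorphism if and only if $n \neq 2$.
\end{theorem}
\begin{proof}
A nontrivial translation of $\mb{A}^1$ is wild. The case $n = 2$ is Lane's theorem \cite{La}; over $\mb{C}$ it also follows from Theorem~\ref{thm:surface} below. Let $n = m+1 \geq 3$, and define
\[
\sigma(x,w) = \big(x+1,\ M(x)w + (0, \dots, 0, 1)\big).
\]
For $m = 2$ and $r = 1$ this is the map displayed in Theorem~\ref{thm:An-intro}.

Suppose that $I$ is a nonzero proper ideal of $k[x,w]$ with $\sigma^*(I) = I$. Filter $k[x,w]$ by degree in $w$. The associated graded map of $\sigma^*$ is $\tau^*$, so by Lemma~\ref{lem:sub} each graded piece of $\operatorname{gr} I$ is $0$ or $S^d[x]$. As $I \neq 0$, the second case holds for all large $d$. So $k[x,w]/I$ is a finite $k[x]$-module. Its torsion has support stable under $x \mapsto x+1$, and hence the module is free, of some rank $\nu > 0$.

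The trace of this algebra over $k[x]$ satisfies $\Tr(\sigma^* f) = \phi(\Tr f)$. Put $u = \nu^{-1} \Tr(w_0) \in k[x]$. Then $\nu^{-1}\Tr(w_j) = \phi^j(u)$ for $j < m$, and
\[
\phi^m(u) = \sum_{l=1}^m (-1)^{l-1} e_l\, \phi^{m-l}(u) + 1.
\]
This is false for $u = 0$. For $u \neq 0$ it is false because the term $l = 1$ has larger degree than all the others.
\end{proof}

The degrees of the iterates of this map grow at most linearly. Oguiso and Zhang conjecture that wild automorphisms of projective varieties have zero entropy \cite{OZ}. The next example shows that exponential growth does occur in the affine case.

\begin{example}
The automorphism $\sigma(x,u,v) = (x+1, v, v^2 + x - u)$ of $\mb{A}^3$ is wild. The functions $u_n = (\sigma^*)^n(u)$ have degree $2^{n-1}$ for $n \geq 1$, and they satisfy
\[
u_{n+1} + u_{n-1} = u_n^2 + x + n - 1.
\]
Suppose that $V$ is a proper irreducible closed set with $\sigma^N(V) = V$. It dominates the $x$-line. Let $\Gamma$ be $V$ if $V$ is a curve, and let $\Gamma$ be the generic fibre of $V \to \mb{A}^1$ if $V$ is a surface. The map $\sigma^N$ permutes the finitely many places at infinity of the affine curve $\Gamma$. So the pole orders of all the $u_n$ at these places have a maximum $d \geq 0$. The function $x$ has at most a simple pole at these places; when $V$ is a curve this follows from Lemma~\ref{lem:basic}(4). The recurrence now gives $2d \leq \max(d,1)$, so $d = 0$. Then $u$, $v$ and $x$ are all algebraic over the ground field of $\Gamma$, which is absurd.
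\end{example}

\section{Wild automorphisms and flexible varieties}
\label{sec:flexible}

We now turn to the main theorem. We first construct a wild automorphism of a quasi-affine variety, and then lift it to an affine one. The following setup is fixed for the whole section.

\begin{definition}
\label{def:sigma}
Let $Y$ be a flexible affine variety. By quasi-compactness, there are finitely many locally nilpotent derivations $\xi_1, \dots, \xi_r$ of $\mc{O}(Y)$ whose values span every tangent space. Let $h_j(s)$ be the automorphism of $Y$ with $h_j(s)^* = \exp(s\xi_j)$. Fix $m \geq \dim Y + 3$, and let $M$ be the matrix of Definition~\ref{def:M} for these $m$ and $r$. Put
\[
g(x,w) = h_1(w_0) \circ h_2(x w_0) \circ \dots \circ h_r(x^{r-1} w_0).
\]
Define an automorphism of $\mb{A}^1 \times \mb{A}^m \times Y$ by
\[
\sigma(x,w,y) = \big(x+1,\ M(x)w,\ g(x,w)(y)\big).
\]
Finally, let $U = \mb{A}^1 \times (\mb{A}^m \setminus \{0\})$.
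\end{definition}

The $\xi_j$ generate the module of all derivations of $\mc{O}(Y)$. Since $Y$ is smooth and $\operatorname{char} k = 0$, it follows that $0$ and $\mc{O}(Y)$ are the only ideals stable under all the $\xi_j$. Note also that $\tau$ is wild on $U$, because $U$ is the image of $\mb{A}^1 \times \SL_m$ under the map which takes the first column.

The next proposition is the key step. It uses two standard theorems on \'etale cohomology with coefficients in $\mb{F}_2$. Let $\pi: V \to V'$ be a morphism of schemes of finite type over $k$. Then the sheaves $R^q\pi_*\mb{F}_2$ are constructible \cite[Th.\ finitude]{SGA45}. If $\pi$ is affine, then by Artin's theorem the support of $R^q\pi_*\mb{F}_2$ has dimension at most $\dim V - q$ \cite[Exp.\ XIV, \S 3]{SGA4}. In particular, an affine $V$ has no cohomology above degree $\dim V$.

\begin{proposition}
\label{prop:escape}
Every nonempty $\sigma$-invariant closed subset $V$ of $\mb{A}^1 \times \mb{A}^m \times Y$ meets the locus $w = 0$.
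\end{proposition}
\begin{proof}
Suppose not. Then $V$ is an affine scheme with $\dim V \leq m + \dim Y$, and the projection $\pi: V \to U$ is an affine morphism with $\pi\sigma = \tau\pi$. Put $\mc{F}^q = R^q\pi_*\mb{F}_2$. The largest open set on which $\mc{F}^q$ is locally constant is nonempty and $\tau$-invariant. Since $\tau$ is wild, this open set is $U$. As $U$ is simply connected, every $\mc{F}^q$ is constant.

We have $\mc{F}^0 \neq 0$ because $V \neq \emptyset$. For $q \geq \dim Y$, Artin's theorem shows that the support of $\mc{F}^q$ has dimension at most $m < \dim U$. So $\mc{F}^q = 0$ for these $q$.

The group $H^p(U, \mb{F}_2)$ is nonzero exactly for $p = 0$ and $p = 2m-1$. So in the Leray spectral sequence of $\pi$, the term $H^{2m-1}(U, \mc{F}^0)$ is nonzero, and the only differential which can reach it starts from $H^0(U, \mc{F}^{2m-2})$. That group vanishes, since $2m - 2 \geq \dim Y$. Therefore $H^{2m-1}(V, \mb{F}_2) \neq 0$. As $V$ is affine, this gives $2m - 1 \leq m + \dim Y$, contrary to the choice of $m$.
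\end{proof}

We can now linearize along $w = 0$.

\begin{proposition}
\label{prop:quasi}
The restriction of $\sigma$ to $U \times Y$ is wild.
\end{proposition}
\begin{proof}
Suppose that $U \times Y$ has a nonempty proper invariant closed subset. Let $V$ be its closure in $\mb{A}^1 \times \mb{A}^m \times Y$, and let $I \neq 0$ be the ideal of $V$ in
\[
\mc{O}(Y)[x,w] = \bigoplus_{d \geq 0} S^d[x] \otimes \mc{O}(Y).
\]
Put $\mf{w} = (w_0, \dots, w_{m-1})$. The automorphism $\sigma^*$ agrees with $\tau^*$ on $k[x,w]$, and for $a \in \mc{O}(Y)$ we have
\begin{equation}
\label{eq:first}
\sigma^*(a) \equiv a + w_0 \sum_{j=1}^r x^{j-1} \xi_j(a) \pmod{\mf{w}^2}.
\end{equation}
So $\sigma^*$ preserves $\mf{w}$, and it acts as $\tau^* \otimes 1$ on $\mf{w}^d/\mf{w}^{d+1} = S^d[x] \otimes \mc{O}(Y)$. By Lemma~\ref{lem:sub}, the image of $I \cap \mf{w}^d$ in this quotient is $S^d[x] \otimes J_d$ for some subspace $J_d$. The $J_d$ form an ascending chain of ideals of $\mc{O}(Y)$. Fix $d$ so large that the chain has stabilized, and write $J = J_d = J_{d+1}$.

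We have $J \neq 0$, since $I \neq 0$. Suppose that $J = \mc{O}(Y)$. Then $\mf{w}^d \mc{O}(V) = \mf{w}^{d+1} \mc{O}(V)$. By Proposition~\ref{prop:escape}, $V$ contains a point with $w = 0$, and by Nakayama's lemma $w$ vanishes on a neighbourhood of this point in $V$. This is impossible, because the points with $w \neq 0$ are dense in $V$. So $J$ is a nonzero proper ideal. We obtain a contradiction by showing that it is stable under the $\xi_j$.

Fix $a \in J$ and a linear functional $\lambda: \mc{O}(Y) \to k$ which vanishes on $J$. For each $f \in S^d[x]$, the ideal $I$ contains an element congruent modulo $\mf{w}^{d+2}$ to
\[
f \otimes a + b, \qquad \text{where } b \in S^{d+1}[x] \otimes \mc{O}(Y).
\]
The element $b$ is unique modulo $S^{d+1}[x] \otimes J$. So $\alpha(f) = (1 \otimes \lambda)(b)$ defines a $k[x]$-linear map $\alpha: S^d[x] \to S^{d+1}[x]$. Applying $\sigma^*$ and using \eqref{eq:first}, we find that $I$ also contains an element congruent modulo $\mf{w}^{d+2}$ to
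\[
\tau^* f \otimes a + (\tau^* \otimes 1)(b) + \sum_{j=1}^r x^{j-1} w_0\, \tau^* f \otimes \xi_j(a).
\]
Hence
\[
\alpha(\tau^* f) = \tau^*(\alpha(f)) + p\, w_0\, \tau^* f, \qquad \text{where } p = \sum_{j=1}^r \lambda(\xi_j(a))\, x^{j-1}.
\]
Lemma~\ref{lem:cobound} gives $p = 0$. As $\lambda$ was arbitrary, $\xi_j(a) \in J$ for all $j$.
\end{proof}

It remains to pass from $U$ to an affine variety. Let $\mathbf{e}$ be the first standard basis vector of $k^m$.

\begin{theorem}
\label{thm:main}
Let $Y$ be flexible and let $m \geq \dim Y + 3$. Then
\[
\widetilde{\sigma}(x, \Phi, y) = \big(x+1,\ M(x)\Phi,\ g(x, \Phi\mathbf{e})(y)\big)
\]
is a wild automorphism of $X = \mb{A}^1 \times \SL_m \times Y$.
\end{theorem}
\begin{proof}
Let $Q \cong \SL_{m-1} \ltimes \Ga^{m-1}$ be the stabilizer of $\mathbf{e}$ in $\SL_m$. It acts on $X$ by right multiplication on $\Phi$, and this action commutes with $\widetilde{\sigma}$. The quotient is $U \times Y$, with the automorphism $\sigma$.

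Let $V \subseteq X$ be a minimal nonempty invariant closed set, and let $Q' \subseteq Q$ be its stabilizer. For $q \in Q$ the set $V \cap Vq$ is closed and invariant, so it is empty unless $q \in Q'$. The fibres of the action map $V \times Q \to X$ therefore have dimension at most $\dim Q'$. On the other hand, $V$ maps onto $\mb{A}^1 \times \SL_m$, by Theorem~\ref{thm:SL} and Lemma~\ref{lem:basic}(1). Thus
\[
\dim Q/Q' \leq \dim X - \dim V \leq \dim Y < m - 2.
\]

If $\SL_{m-1}$ acts nontrivially on a variety, then the kernel of the action is finite, and a maximal torus has an orbit of dimension $m-2$. So $\SL_{m-1}$ and all of its conjugates in $Q$ act trivially on $Q/Q'$. These conjugates generate $Q$, and hence $Q' = Q$. This means that $V$ is the preimage of a nonempty invariant closed subset of $U \times Y$. By Proposition~\ref{prop:quasi}, $V = X$.
\end{proof}

\begin{corollary}
\label{cor:stable}
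A generically flexible affine variety with a wild automorphism is flexible. A generically flexible affine variety stably has a wild automorphism if and only if it is stably flexible.
\end{corollary}
\begin{proof}
A conjugate of a locally nilpotent derivation is locally nilpotent. So the smooth points at which these derivations span the tangent space form an open set which is invariant under every automorphism. This proves the first statement.

A connected linear algebraic group $G$ without nontrivial characters is flexible, as its Lie algebra is spanned by the Lie algebras of subgroups isomorphic to $\Ga$. So if $Y$ is generically flexible, then so is $Y \times G$. If $Y \times G$ has a wild automorphism, it is flexible by the first statement. Conversely, if $Y \times G$ is flexible, then $Y \times G \times \Ga \times \SL_m$ has a wild automorphism for large $m$, by Theorem~\ref{thm:main}.
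\end{proof}

\begin{remark}
The automorphism $\widetilde{\sigma}$ descends to a wild automorphism of $\mb{A}^1 \times (\SL_m/\SL_{m-1}) \times Y$. Over $\mb{C}$ the middle factor is an affine quadric which is homotopy equivalent to a sphere of dimension $2m-1$. So the homotopy type of any flexible variety agrees with that of a wild affine variety up to any prescribed degree.
\end{remark}

\section{Classification in dimension two}
\label{sec:surfaces}

\emph{In this section $k = \mb{C}$.} A smooth curve with an automorphism of infinite order is $\mb{P}^1$, $\mb{A}^1$, $\Gm$ or an elliptic curve. So the wild automorphisms of curves are the translations of infinite order of the last three.

For surfaces we rely on two results about a birational self-map of a smooth projective surface. If its dynamical degree is greater than $1$, then its periodic points are Zariski dense \cite[Theorem 1.1]{Xi}. If its dynamical degree is $1$, then either its iterates have bounded degree, or it preserves a fibration over a curve \cite[Theorem 0.2]{DF}.

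\begin{theorem}
\label{thm:surface}
Up to isomorphism, the wild automorphisms of affine surfaces are the following, where $q, c \in k^\times$, $q$ is not a root of unity, and $n \in \mb{Z}$.
\begin{enumerate}
\item[(A)] $X = \Gm \times \mb{A}^1$ and $\sigma(x,y) = (qx, cx^n y + p(x))$, where $p \in k[x^{\pm 1}]$ and the equation $u(qx) = cx^n u(x) + p(x)$ has no solution $u \in k[x^{\pm 1}]$.
\item[(B)] $X = \Gm^2$ and $\sigma(x,y) = (qx, cx^n y)$, where either $n \neq 0$, or $q$ and $c$ are multiplicatively independent.
\end{enumerate}
\end{theorem}
\begin{proof}
We first decide when maps of these two shapes are wild. As $q$ is not a root of unity, a nonempty proper invariant closed set is a curve $f = 0$, all of whose components dominate $\Gm$. We may take $f$ squarefree, so that $\sigma^* f$ is a unit times $f$.

In case (A), the leading coefficient of $f$ in $y$ has an invariant zero set, so it is a unit. The average of the roots of $f$ is then a solution $u \in k[x^{\pm 1}]$. Conversely, the graph of a solution is invariant.

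In case (B) with $n \neq 0$, the shear $(a,b) \mapsto (a + nb, b)$ must carry the support of $f$ to a translate of itself. So only one power of $y$ occurs in $f$, which is impossible. For $n = 0$ the map is a translation, and it is wild exactly when $(q,c)$ lies in no proper closed subgroup.

Now let $\sigma$ be any wild automorphism of an affine surface $X$. It has no periodic points, so its dynamical degree on a smooth compactification is $1$. Suppose that its iterates have bounded degree. For $f \in \mc{O}(X)$, the functions $(\sigma^*)^i f$ with $i \geq 0$ have poles of bounded order along the boundary, so they span a finite-dimensional space. By \cite[Proposition 5.2 and Lemma 5.3]{BR}, $\sigma$ is then a translation of $\Gm \times \Ga$ or of $\Gm^2$. This has one of the required shapes.

We may therefore assume that $\sigma$ preserves a rational fibration $\pi$ over a smooth projective curve, with geometrically irreducible generic fibre. The indeterminacy locus of $\pi$ in $X$ is invariant, hence empty. So $\pi: X \to C$ is a morphism onto a curve on which $\sigma$ induces a wild automorphism $\sigma_C$. Thus $C$ is $\mb{A}^1$, $\Gm$ or an elliptic curve.

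The general fibre is a smooth affine curve. Suppose that it is neither $\mb{A}^1$ nor $\Gm$, so that it has finite automorphism group. The map from $C$ to the moduli space of punctured curves is $\sigma_C$-invariant, hence constant. So the general fibres are isomorphic to one curve $F$. These isomorphisms give a dominant $\sigma$-invariant rational map from $X$ to $F/\operatorname{Aut}(F)$, which contradicts Lemma~\ref{lem:basic}(2). Hence the general fibre is $\mb{A}^1$ or $\Gm$. The largest open subset of $C$ over which $\pi$ is \'etale locally trivial is nonempty and invariant, so it is all of $C$.

Suppose that the fibre is $\mb{A}^1$. Then $X$ is a torsor under a line bundle $L$ with $\sigma_C^* L \cong L$. If $C$ is elliptic, this forces $\deg L = 0$. The functions of degree at most $i$ on the fibres then form a space of dimension at most $i+1$, which cannot happen on an affine surface. So $C$ is affine and $X = C \times \mb{A}^1$. If $C = \mb{A}^1$, then $\sigma(x,y) = (x+1, cy + p(x))$ in suitable coordinates. The equation $u(x+1) = cu(x) + p(x)$ always has a polynomial solution, so $\sigma$ is not wild. Thus $C = \Gm$, and $\sigma$ has the shape (A).

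Suppose that the fibre is $\Gm$. The ends of the fibres form an \'etale double cover $C' \to C$, and $X' = X \times_C C'$ is a $\Gm$-torsor over $C'$. Since $X'$ is affine, so is its quotient $C'$. So $C$ is not elliptic.

If the cover is trivial, then $X = C \times \Gm$ and $\sigma(x,y) = (\sigma_C(x), u(x) y^{\pm 1})$ for a unit $u$. The sign must be positive. Otherwise $\sigma^2$ fixes $y$ when $C = \mb{A}^1$, and it fixes $y^2/x^n$ when $C = \Gm$ and $u = cx^n$. So $\sigma$ is a translation or has the shape (B).

If the cover is nontrivial, then $C = \Gm$ and $X' = \Gm^2$. The covering involution has the form $(x,y) \mapsto (-x, ax^l y^{-1})$, with $l$ even because its square is the identity. Multiplying $y$ by a constant times $x^{-l/2}$, we may assume that it is $(x,y) \mapsto (-x, y^{-1})$. The natural lift $\sigma'$ of $\sigma$ to $X'$ commutes with this involution, and it is wild because $X' \to X$ is finite. By the previous paragraph, $\sigma'(x,y) = (qx, cx^n y)$. Commutation forces $n = 0$ and $c^2 = 1$, so $\sigma'$ is not wild. This case therefore does not occur.
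\end{proof}

\section{Lonely subsets}
\label{sec:lonely}

In this last section $k$ is again any algebraically closed field of characteristic $0$. Let $G$ be $\Gm^d$ or $\Ga \times \Gm^{d-1}$, written additively. Every quotient of $G$ by a connected closed subgroup is trivial or of the same kind. There are only countably many such subgroups, because there is at most one additive factor.

The following lemma adapts to $G$ a tangent space argument used for subvarieties of abelian varieties; see \cite{De}.

\begin{lemma}
\label{lem:kneser}
Let $Z', Z'' \subseteq G$ be irreducible closed sets, and let $V$ be the closure of $Z' - Z''$. Let $H$ be the identity component of the stabilizer of $V$, and let $\pi: G \to G/H$ be the quotient map. Then
\[
\dim \pi(V) = \dim \pi(Z') + \dim \pi(Z'').
\]
\end{lemma}
\begin{proof}
We may enlarge $k$ and pass to $G/H$. So assume that $k$ is uncountable and that $V$ has finite stabilizer. Suppose that $\dim V < \dim Z' + \dim Z''$. Then for each $v \in Z' - Z''$ there is an irreducible curve $F \subseteq Z' \cap (v + Z'')$.

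Identify all tangent spaces with subspaces of $\Lie G$ by translation. For a smooth point $z$ of $F$ we have $z - v \in Z''$. So the curve $F - (z - v)$ lies in $V$ and passes through $v$, and hence $T_z F \subseteq T_v V$. It follows that every invariant $1$-form $\omega$ which vanishes on $T_v V$ also vanishes on $F$.

Let $H_F$ be the closed subgroup generated by $F - F$. It is connected and nontrivial. We claim that $\omega$ vanishes on $\Lie H_F$. Write
\[
\omega = d\ell + \sum_i \gamma_i \, \frac{du_i}{u_i},
\]
where $\ell: G \to \Ga$ and $u_i: G \to \Gm$ are homomorphisms, and the $\gamma_i \in k$ are linearly independent over $\mb{Q}$. Taking residues on the smooth completion of $F$ shows that no $u_i$ has a zero or a pole there. So the $u_i$ are constant on $F$, and then so is $\ell$. These homomorphisms are therefore trivial on $H_F$, which proves the claim.

We have shown that $\Lie H_F \subseteq T_v V$. For each nontrivial connected subgroup $H'$, the smooth points $v$ of $V$ with $\Lie H' \subseteq T_v V$ form a closed subset of the smooth locus. These countably many sets cover a dense open subset of $V$, so one of them is the whole smooth locus. The corresponding $H'$ stabilizes $V$, a contradiction.
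\end{proof}

\begin{theorem}
\label{thm:lonely}
Let $\sigma$ be a wild translation of $G$, and let $Z \subseteq G$ be closed. The following are equivalent.
\begin{enumerate}
\item $Z$ is $\sigma^N$-lonely for some $N \geq 1$.
\item $Z \cap \sigma^n(Z) = \emptyset$ for all but finitely many $n$.
\item For all irreducible components $Z', Z''$ of $Z$, possibly equal, there is a quotient $\pi: G \to G/H$ by a connected closed subgroup such that $\dim \pi(Z') + \dim \pi(Z'') < \dim G/H$.
\end{enumerate}
If these conditions fail, then $Z \cap \sigma^n(Z) \neq \emptyset$ for all but finitely many $n$.
\end{theorem}
\begin{proof}
Let $\sigma$ be translation by $a$. Then $Z \cap \sigma^n(Z) \neq \emptyset$ if and only if $na \in Z - Z$.

For $0 \neq f \in \mc{O}(G)$, the sequence $f(na)$ is linearly recurrent. It vanishes on no arithmetic progression, because all nonzero powers of $\sigma$ are wild. By the Skolem--Mahler--Lech theorem \cite{Le}, it has only finitely many zeros. So a proper closed subset of $G$ contains only finitely many of the points $na$.

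The set $Z - Z$ is constructible, so either it or its complement lies in a proper closed subset. Hence $na \in Z - Z$ holds for finitely many $n$ if $Z - Z$ is not dense, and for all but finitely many $n$ if it is dense. Thus (1) and (2) are both equivalent to $Z - Z$ not being dense, and the last assertion follows.

Finally, $Z - Z$ fails to be dense exactly when no $Z' - Z''$ is dense. The inequality in (3) shows that $Z' - Z''$ has nondense image in $G/H$. Conversely, if $Z' - Z''$ is not dense, then the subgroup $H$ of Lemma~\ref{lem:kneser} gives the inequality.
\end{proof}

\begin{example}
Every closed set of dimension less than $d/2$ satisfies the theorem, with $H = 0$. If $Z$ is an irreducible hypersurface, then $\dim \pi(Z) \geq \dim G/H - 1$. So (3) forces $\dim G/H = 1$ and $Z$ is a coset of $H$, in agreement with \cite[Theorem 6.1]{BR}. For a set satisfying (3), loneliness for $\sigma$ itself is the further arithmetic condition that the finite set $\{n : na \in Z - Z\}$ contain no nonzero integer.
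\end{example}

We end with the two problems on wild automorphisms that seem to us most natural in view of the results above.

\begin{question}
If $Y$ is flexible, does $Y \times \mb{A}^N$ have a wild automorphism for some $N$? Does every wild automorphism of an affine variety of positive dimension have a translation of a nontrivial connected commutative algebraic group as a quotient?
\end{question}

\end{document}
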